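\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\F}{\mathbb{F}}

\title{A short proof of the lower bound for the Tur\'{a}n number of the
1-subdivision of $K_{3,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K_{s,t}'$ be the graph that arises from $K_{s,t}$ when one new vertex is
inserted into every edge. Zhang, Xu and Ge proved that
$\ex(n,K_{3,t}')=\Omega(n^{4/3})$ for $t=30$, and later for $t=25$, by a
computer-assisted case analysis of iterated resultants. We give a short proof
by hand, which yields the stronger bound
\[
\ex(n,K_{3,11}')=\Omega(n^{4/3}).
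\]
We keep the equations that define their graph. The analysis uses only two
linear equations and unique factorization of polynomials in one variable.
\end{abstract}

\section{Introduction}

The Tur\'{a}n number $\ex(n,H)$ of a graph $H$ is the largest number of edges
that an $H$-free graph on $n$ vertices can have. The
Erd\H{o}s--Stone--Simonovits theorem \cite{ES66,ES46} determines it
asymptotically unless $H$ is bipartite, in which case even the order of
magnitude is usually unknown. For complete bipartite graphs, the upper bound
$\ex(n,K_{s,t})=O(n^{2-1/s})$ of K\H{o}v\'{a}ri, S\'{o}s and Tur\'{a}n
\cite{KST} is matched by explicit algebraic constructions when $s\in\{2,3\}$
and $t\ge s$ \cite{Brown,ERS}, and more generally when $t>(s-1)!$
\cite{ARS,KRS}.

Inserting one new vertex into every edge of $H$ produces its
\emph{1-subdivision} $H'$. Kang, Kim and Liu \cite{KKL} conjectured that, for
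bipartite $H$ and $\alpha>0$, the bound $\ex(n,H)=O(n^{1+\alpha})$ implies
$\ex(n,H')=O(n^{1+\alpha/2})$. They were motivated by the rational exponents
conjecture, a recent proof of which is presented in \cite{RE}. Conlon, Janzer
and Lee \cite{CJL} proved that
\begin{equation}\label{eq:upper}
\ex(n,K_{s,t}')=O\bigl(n^{\frac32-\frac1{2s}}\bigr)
\qquad\text{for all fixed } 2\le s\le t.
\end{equation}
The random algebraic graphs of Bukh and Conlon \cite{BC} show that
\eqref{eq:upper} is sharp once $t$ is very large in terms of $s$. This leads
to the following question.

\begin{problem}[\cite{CJL}]\label{prob}
Given $s\ge2$, how large must $t$ be in order that
$\ex(n,K_{s,t}')=\Omega(n^{\frac32-\frac1{2s}})$?
\end{problem}

For $s=2$, Verstra\"{e}te and Williford \cite{VW} showed that $t=3$ is enough.
For $s=3$, Zhang, Xu and Ge showed that $t=30$ is enough \cite{ZXG20}, and
then lowered this to $t=25$ \cite{ZXG21}. Both of their proofs pass through
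many cases, which are settled by resultants computed and factored in MAGMA. We
give an elementary proof that needs no computer and also improves the
constant.

\begin{theorem}\label{thm}
$\ex(n,K_{3,11}')=\Omega(n^{4/3})$.
\end{theorem}

Since $K_{3,t}'$ contains $K_{3,11}'$ for $t\ge 11$, Theorem~\ref{thm} and
\eqref{eq:upper} give the following.

\begin{corollary}
For every fixed $t\ge11$, and in particular for $t=30$, we have
$\ex(n,K_{3,t}')=\Theta(n^{4/3})$.
\end{corollary}

The construction is not new. It is the graph of \cite{ZXG20} on a slightly
larger vertex set, and its defining equations are two of the three used in
\cite{VW}. From \cite{ZXG20} we also take the plan of fixing three vertices
and eliminating variables until a polynomial of degree at most $10$ remains,
as well as the use of identity \eqref{eq:four} below. The difficulty in this
plan is that the polynomial can vanish identically. Our contribution is to
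write the polynomial in closed form and to handle its vanishing with a short
lemma on rational functions. The closed form comes from subtracting quadratic
equations to make them linear, the device familiar from the three spheres in
Brown's $K_{3,3}$-free graph \cite{Brown}.

Section~\ref{sec:pre} contains the lemma on rational functions,
Section~\ref{sec:main} the proof of Theorem~\ref{thm}, and
Section~\ref{sec:end} some closing remarks.

\section{Preliminaries}\label{sec:pre}

For a field $\F$, we write $\F[X]$ and $\F(X)$ for the polynomials and the
rational functions in an indeterminate $X$. Upper bounds on degrees always
allow the zero polynomial.

\begin{lemma}\label{lem:rigid}
Let $a_i,b_i,c_i\in\F$ and $\lambda_i\in\F(X)$ for $i=1,2$, with
$a_1\ne a_2$. Suppose that
\begin{align}
b_1+(X^2-a_1^2)\lambda_1&=b_2+(X^2-a_2^2)\lambda_2,\label{eq:rig1}\\
c_1+(X-a_1)\lambda_1^2&=c_2+(X-a_2)\lambda_2^2=Z/D,\label{eq:rig2}
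\end{align}
where $Z,D\in\F[X]$, $D\neq0$, $\deg Z\le3$ and $\deg D\le2$. Then
$\lambda_1=\lambda_2$.
\end{lemma}

\begin{proof}
We may assume that $Z$ and $D$ are coprime and that $D$ is monic. Then
\[
(X-a_i)\lambda_i^2=\frac{Z-c_iD}{D}\qquad(i=1,2),
\]
and the right side is in lowest terms. An irreducible factor of $D$ is coprime
to at least one of $X-a_1$ and $X-a_2$, so the corresponding equation shows
that its multiplicity in $D$ is even. Thus $D=E^2$ for a polynomial $E$ of
degree at most $1$.

Put $L_i=E\lambda_i$, so that $(X-a_i)L_i^2=Z-c_iD$ is a polynomial of degree
at most $3$. The square of the reduced denominator of $L_i$ must divide
$X-a_i$. Hence $L_i$ is a polynomial, and $\deg L_i\le1$. Multiplying
\eqref{eq:rig1} by $E$ gives
\[
X^2(L_1-L_2)=a_1^2L_1-a_2^2L_2+(b_2-b_1)E.
\]
The right side has degree at most $1$, so $L_1=L_2$.
\end{proof}

\section{Construction of $K_{3,11}'$-free graphs}\label{sec:main}

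Let $p\ge5$ be a prime and let
$S=\{1,2,\dots,\lfloor p/4\rfloor\}\subseteq\F_p$. No nonempty sum of at most
four elements of $S$, with repetitions allowed, is zero in $\F_p$.

\begin{construction}[cf.\ \cite{ZXG20}]
Let $G_p$ be the graph on $V=S\times\F_p\times\F_p$ in which distinct vertices
$(x,y,z)$ and $(x',y',z')$ are adjacent when
\[
y+z'=x^2x'\qquad\text{and}\qquad z+y'=x(x')^2 .
\]
\end{construction}

A neighbor of a given vertex is determined by its first coordinate, and every
element of $S$, with at most one exception, occurs as such a coordinate. So
all degrees are at least $|S|-1$, and $G_p$ has $\Omega(p^4)$ edges on fewer
than $p^3$ vertices.

Fix three vertices $P_i=(a_i,b_i,c_i)$, $i=1,2,3$. Call $(x,y,z)\in V$ a
\emph{center} if $x\notin\{a_1,a_2,a_3\}$ and there are \emph{pairwise
distinct} $\ell_1,\ell_2,\ell_3\in S$ such that
\begin{equation}\label{eq:center}
y-b_i=(x^2-a_i^2)\ell_i,\qquad z-c_i=(x-a_i)\ell_i^2\qquad(i=1,2,3).
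\end{equation}
Note that $x^2-a_i^2\neq0$ for a center, by the choice of $S$.

\begin{lemma}\label{lem:center}
If a vertex $w\notin\{P_1,P_2,P_3\}$ has three distinct neighbors
$Q_1,Q_2,Q_3$ with $Q_i$ adjacent to $P_i$, then $w$ is a center.
\end{lemma}

\begin{proof}
Let $w=(x,y,z)$ and let $\ell_i$ be the first coordinate of $Q_i$. The
$\ell_i$ are distinct because the $Q_i$ are distinct neighbors of $w$.
Subtracting the equations of the edge $P_iQ_i$ from those of the edge $wQ_i$
gives \eqref{eq:center}. If $x=a_i$, then \eqref{eq:center} gives $w=P_i$,
which is excluded.
\end{proof}

We will show that there are at most $10$ centers. After relabeling, either
$a_1=a_2=a_3$, or $a_1$ differs from both $a_2$ and $a_3$. Since $y,z,b_i,c_i$
enter \eqref{eq:center} only through $y-b_i$ and $z-c_i$, we may also
translate and assume that $b_1=c_1=0$.

Define polynomials
\[
u_i=(X-a_i)(X+a_i)^2,\qquad v_i=u_i-u_1,\qquad r_i=b_i^2+c_iu_i .
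\]
The only root of $u_i$ in $S$ is $a_i$, and expanding gives
\begin{equation}\label{eq:v}
v_i=(a_i-a_1)\bigl(X^2-(a_1+a_i)X-(a_1^2+a_1a_i+a_i^2)\bigr).
\end{equation}
By \eqref{eq:center}, every center satisfies
\begin{equation}\label{eq:parabolas}
(y-b_i)^2=u_i(x)(z-c_i)\qquad(i=1,2,3).
\end{equation}
Subtracting the first of these equations from the other two, we get the
equivalent system
\begin{align}
y^2&=u_1(x)z,\label{eq:quad}\\
2b_iy+v_i(x)z&=r_i(x)\qquad(i=2,3).\label{eq:lin}
\end{align}
The two equations \eqref{eq:lin} are linear in $y$ and $z$. The determinants
in Cramer's rule are the values at $x$ of
\[
D=2(b_2v_3-b_3v_2),\qquad Y=r_2v_3-r_3v_2,\qquad Z=2(b_2r_3-b_3r_2),
\]
which have degrees at most $2$, $5$ and $3$, respectively. Whether or not
$D(x)$ vanishes, every center satisfies
\begin{equation}\label{eq:cramer}
D(x)y=Y(x),\qquad D(x)z=Z(x).
\end{equation}

\subsection{The case $a_1=a_2=a_3$}\label{sec:equal}

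Suppose that a center exists. As the $\ell_i$ are distinct,
\eqref{eq:center} shows that $b_1=0$, $b_2$ and $b_3$ are distinct. Hence
$Z(a_1)=2b_2b_3(b_3-b_2)\ne0$, and $Z$ is a nonzero polynomial. On the other
hand $v_2=v_3=0$, so $D=0$, and \eqref{eq:cramer} gives $Z(x)=0$ for every
center. This leaves at most three values of $x$. Each of them determines $y$
by \eqref{eq:lin}, and then $z$ by \eqref{eq:quad}. So there are at most $3$
centers.

\subsection{The case $a_1\ne a_2$ and $a_1\ne a_3$}\label{sec:unequal}

By \eqref{eq:quad} and \eqref{eq:cramer}, the first coordinate of every center
is a root of
\[
R=Y^2-u_1DZ,
\]
a polynomial of degree at most $10$.

\begin{lemma}\label{lem:two}
If $(x,y,z)$ is a center, then $b_2,b_3,v_2(x),v_3(x)$ are not all zero.
Moreover, at most two centers have first coordinate $x$.
\end{lemma}

\begin{proof}
If $b_2=b_3=0$, then $a_2\ne a_3$, since otherwise \eqref{eq:center} would
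give $\ell_2=\ell_3$. By \eqref{eq:v} and the choice of $S$, we then have
\begin{equation}\label{eq:four}
\frac{v_2(x)}{a_2-a_1}-\frac{v_3(x)}{a_3-a_1}
=(a_3-a_2)(x+a_1+a_2+a_3)\ne0 .
\end{equation}
This proves the first claim. Thus, for this $x$, one of the equations
\eqref{eq:lin} defines a line in the $(y,z)$-plane. Since $u_1(x)\neq0$,
equation \eqref{eq:quad} defines a parabola, which meets the line in at most
two points.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $R$ is not the zero polynomial, then there are at most $10$ centers.
\end{lemma}

\begin{proof}
If two centers share the first coordinate $x$, then \eqref{eq:cramer} forces
$D(x)=Y(x)=Z(x)=0$, so $(X-x)^2$ divides $R$. Together with
Lemma~\ref{lem:two}, this shows that the number of centers is at most the
number of roots of $R$, counted with multiplicity.
\end{proof}

\begin{lemma}\label{lem:zero}
If $R$ is the zero polynomial, then there are at most $4$ centers.
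\end{lemma}

\begin{proof}
Let $(x,y,z)$ be any center. We show that $D$ is a nonzero polynomial and that
$D(x)=0$. As $\deg D\le2$, the result then follows from Lemma~\ref{lem:two}.

Suppose that $D=0$, that is, $b_2v_3=b_3v_2$. If $a_2=a_3$, then
$v_2=v_3\neq0$, so $b_2=b_3$ and $\ell_2=\ell_3$, which is impossible. Hence
$a_1,a_2,a_3$ are distinct. By \eqref{eq:v}, the polynomials $v_2$ and $v_3$
are then linearly independent over $\F_p$, so $b_2=b_3=0$. Also $Y^2=R=0$,
while
\[
Y(a_2)=c_3u_1(a_2)u_3(a_2),\qquad Y(a_3)=-c_2u_1(a_3)u_2(a_3),
\]
so $c_2=c_3=0$. Now \eqref{eq:lin} reads $v_2(x)z=v_3(x)z=0$. Since
$z=(x-a_1)\ell_1^2\ne0$, this contradicts Lemma~\ref{lem:two}. Therefore
$D\ne0$.

Put $\eta=Y/D$ and $\zeta=Z/D$. Over the field $\F_p(X)$, the triple
$(X,\eta,\zeta)$ satisfies \eqref{eq:lin} by Cramer's rule, and it satisfies
\eqref{eq:quad} because $R=0$. So it satisfies \eqref{eq:parabolas} as well.
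With $\lambda_i=(\eta-b_i)/(X^2-a_i^2)$, this says that
\[
b_i+(X^2-a_i^2)\lambda_i=\eta,\qquad c_i+(X-a_i)\lambda_i^2=Z/D
\qquad(i=1,2,3).
\]
Lemma~\ref{lem:rigid} gives $\lambda_1=\lambda_2$. If $D(x)\ne0$, then
$\eta(x)=y$ by \eqref{eq:cramer}, and \eqref{eq:center} yields
$\ell_1=\lambda_1(x)=\lambda_2(x)=\ell_2$, a contradiction. Hence $D(x)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

Suppose that $G_p$ contains a copy of $K_{3,11}'$, and let $P_1,P_2,P_3$ be
the vertices that come from the smaller side of $K_{3,11}$. By
Lemma~\ref{lem:center}, the $11$ vertices that come from the larger side are
all centers. But Sections~\ref{sec:equal} and~\ref{sec:unequal} show that
there are at most $10$ centers. So $G_p$ is $K_{3,11}'$-free.

For large $n$, Bertrand's postulate provides a prime $p$ with
$\frac12n^{1/3}\le p\le n^{1/3}$. Adding isolated vertices to $G_p$ gives a
$K_{3,11}'$-free graph with $n$ vertices and $\Omega(p^4)=\Omega(n^{4/3})$
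edges.\qed

\section{Conclusion and remarks}\label{sec:end}

After the last two coordinates are exchanged, the $K_{3,30}'$-free graphs of
\cite{ZXG20} and the $K_{3,25}'$-free graphs of \cite{ZXG21} become induced
subgraphs of $G_p$. So those graphs are themselves $K_{3,11}'$-free.

By \eqref{eq:upper} we have $\ex(n,K_{3,2}')=\ex(n,K_{2,3}')=O(n^{5/4})$.
Hence, for $s=3$, the least value of $t$ in Problem~\ref{prob} satisfies
$3\le t\le11$. We do not know its exact value.

\begin{thebibliography}{99}

\bibitem{ARS}
N.~Alon, L.~R\'{o}nyai and T.~Szab\'{o}, Norm-graphs: variations and
applications, \emph{J. Combin. Theory Ser. B} 76 (1999), 280--290.

\bibitem{Brown}
W.~G.~Brown, On graphs that do not contain a Thomsen graph, \emph{Canad.
Math. Bull.} 9 (1966), 281--285.

\bibitem{BC}
B.~Bukh and D.~Conlon, Rational exponents in extremal graph theory,
\emph{J. Eur. Math. Soc.} 20 (2018), 1747--1757.

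\bibitem{RE}
D.~Conlon, O.~Janzer, T.~Jiang, J.~Kim, J.~Lee, H.~Liu, S.~Longbrake and
L.~Yepremyan, A proof of the rational exponents conjecture,
arXiv:2610.18713.

\bibitem{CJL}
D.~Conlon, O.~Janzer and J.~Lee, More on the extremal number of subdivisions,
\emph{Combinatorica} 41 (2021), 465--494.

\bibitem{ERS}
P.~Erd\H{o}s, A.~R\'{e}nyi and V.~T.~S\'{o}s, On a problem of graph theory,
\emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.

\bibitem{ES66}
P.~Erd\H{o}s and M.~Simonovits, A limit theorem in graph theory,
\emph{Studia Sci. Math. Hungar.} 1 (1966), 51--57.

\bibitem{ES46}
P.~Erd\H{o}s and A.~H.~Stone, On the structure of linear graphs,
\emph{Bull. Amer. Math. Soc.} 52 (1946), 1087--1091.

\bibitem{KKL}
D.~Y.~Kang, J.~Kim and H.~Liu, On the rational Tur\'{a}n exponents
conjecture, \emph{J. Combin. Theory Ser. B} 148 (2021), 149--172.

\bibitem{KRS}
J.~Koll\'{a}r, L.~R\'{o}nyai and T.~Szab\'{o}, Norm-graphs and bipartite
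Tur\'{a}n numbers, \emph{Combinatorica} 16 (1996), 399--406.

\bibitem{KST}
T.~K\H{o}v\'{a}ri, V.~T.~S\'{o}s and P.~Tur\'{a}n, On a problem of
K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{VW}
J.~Verstra\"{e}te and J.~Williford, Graphs without theta subgraphs,
\emph{J. Combin. Theory Ser. B} 134 (2019), 76--87.

\bibitem{ZXG20}
T.~Zhang, Z.~Xu and G.~Ge, On the Tur\'{a}n number of 1-subdivision of
$K_{3,t}$, arXiv:2002.06795.

\bibitem{ZXG21}
T.~Zhang, Z.~Xu and G.~Ge, A polynomial resultant approach to algebraic
constructions of extremal graphs, arXiv:2109.15148.

\end{thebibliography}

\end{document}
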